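\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{ques}[lem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\title[Totally real quot schemes]{Totally real quot schemes and multiple point formulas on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

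\begin{document}

\begin{abstract}
We study the finite quot schemes that Bertram, Goller, and Johnson attached to Le Potier's strange duality for Hilbert schemes of points. On Hirzebruch surfaces and their blow-ups along the negative section, we write down vector bundles for which every quotient is the ideal sheaf of a set of real points. The rank and the number of points are arbitrary, the same holds $p$-adically, and the quotients are indexed by explicit combinatorial labels. By deforming, we obtain stable bundles with this property, and examples on del Pezzo surfaces of every degree at most eight. We also give a counterexample to the general projection conjecture of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a smooth projective rational surface, let $L$ be a line bundle on $S$, and fix integers $n\ge 1$ and $r\ge 2$. We say that a vector bundle $V$ has \emph{class $v$} if
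\[
\operatorname{rk}V=r+1,\qquad c_1(V^*)=L,\qquad \chi(V^*)=A:=n(r-1)+1 .
\]
For these invariants the scheme $\Quot\big(V,(1,0,-n)\big)$ has expected dimension zero. Its points should be exact sequences
\[
0\to E\to V\to \II_Z\to 0,
\]
or equivalently sections of $V^*$ that vanish on a set $Z$ of $n$ points. Each kernel $E$ defines a section $\theta_E$ of the determinant line bundle
\[
\Theta=L_n-r\tfrac B2
\]
on the Hilbert scheme $S^{[n]}$, where $B$ is the divisor of non-reduced subschemes.

These quot schemes were introduced by Bertram, Goller, and Johnson \cite{BGJ}, who adapted an argument of Marian and Oprea \cite{MO} in order to study Le Potier's strange duality. They proved finiteness for general $V$ on $\PP^2$ when $L$ is sufficiently ample. They also interpreted the quotients as the $n$-fold points of a map to projective space, and matched the expected count with $h^0(\Theta)$ for $n\le 7$. The count is now well understood. Goller and Lin \cite{GL1,GL2} proved finiteness on many rational surfaces and identified the length with a tautological Chern number. G\"ottsche and Mellit \cite{GM} proved Johnson's conjecture \cite{J} that this number is $\chi(\Theta)$. On Hirzebruch surfaces, Cavey \cite{C1,C2} expressed $h^0(\Theta)$ as a number of lattice points.

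These results count the quotients without exhibiting them, and they give no information about fields of definition. Fulton \cite{F} asked how many solutions of an enumerative problem can be real. In the present setting his question reads as follows.

\begin{ques}\label{q}
Is there a real bundle $V$ for which all the quotients $V\to\II_Z$, and all the points of every $Z$, are real?
\end{ques}

For quot schemes over a point, that is, for Schubert calculus, the analogous question was answered by Vakil \cite{V} and by Mukhin, Tarasov, and Varchenko \cite{MTV}. For quot schemes over $\PP^1$ with divisorial conditions it was answered by Sottile \cite{So}. We know of no comparable result over a surface. Three special cases show what is being asked.

\subsection{Rank one}
In the excluded case $r=1$, the bundle $V^*$ has a single section, and the problem is to choose $n$ of its zeros \cite[\S1.2]{BGJ}. All choices are real as soon as the zeros are. For $r\ge2$ the section itself varies from one solution to the next, and there is no such reduction to $n=1$.

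\subsection{Nodes of a plane curve}\label{ss:nodes}
For $(n,r)=(2,2)$ the quotients are the nodes of a plane curve \cite[\S3.1]{BGJ}. If $S=\PP^1\times\PP^1$ and $L=\OO(2,2)$, this curve is an elliptic octic. We are asking that all $20$ of its nodes be real, with real branches.

\subsection{Triple points of a surface}\label{ss:triple}
For $(n,r)=(3,2)$ the quotients are the triple points of a surface in $\PP^3$ \cite[\S3.3]{BGJ}. If $S=\PP^1\times\PP^1$ and $L=\OO(4,4)$, we are asking for $1186$ real triple points, each with three real sheets.

\medskip

Let $\KK$ be $\RR$ or $\QQ_p$. From now on, $S$ is the blow-up of a Hirzebruch surface $\FF_d$, $d\ge0$, at $l\ge 0$ distinct $\KK$-points of a section of self-intersection $-d$. Write $F$ for the fiber class, $H$ for the class of a section disjoint from the given one, and $C_1,\dots,C_l$ for the exceptional curves. We assume that
\[
L-(n-1)r\,L_0\ \text{ is globally generated for some very ample }L_0. \tag{$*$}
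\]
Then $L$ is nef, so
\[
L=\lambda H+\sum_i m_i(F-C_i)+\mu F\qquad\text{with}\quad 0\le m_i\le\lambda,\quad \mu\ge (n-1)r .
\]
When $l=0$, condition $(*)$ says that $\lambda,\mu\ge(n-1)r$. For $0\le c\le\lambda$ put
\[
h_c=\mu+d(\lambda-c)+\sum_i\min(m_i,\lambda-c),
\]
and define
\begin{equation}\label{eq:N}
N=\sum_{\nu_0+\dots+\nu_\lambda=n}\ \prod_{c=0}^{\lambda}\binom{h_c+r-\sigma_c+\nu_c}{\nu_c},
\qquad \sigma_c=\sum_{c'}\max(r-|c-c'|,0)\,\nu_{c'} .
\end{equation}
The sum is over non-negative integers $\nu_c$. Note that $\sigma_c\le nr\le h_c+r$. In \S\ref{ss:nodes} and \S\ref{ss:triple} this formula gives $20$ and $1186$.

\begin{thmA}
Let $n\ge1$ and $r\ge2$, and assume $(*)$. There is a vector bundle $V$ of class $v$, defined over $\KK$, such that $\Quot\big(V,(1,0,-n)\big)$ consists of exactly $N=h^0(S^{[n]},\Theta)$ reduced points. All of them are defined over $\KK$, and each quotient is the ideal sheaf of $n$ distinct $\KK$-points of $S$. The $N$ sections $\theta_E$ form a basis of $H^0(S^{[n]},\Theta)$.
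\end{thmA}

The new content is the statement over $\KK$, together with the construction behind it, which produces one quotient for each object counted by \eqref{eq:N}. The proof uses neither multiple point formulas nor the Segre--Verlinde correspondence.

The bundles in Theorem A are special, and so are the surfaces when $l$ is large. Our second theorem moves both into general position.

\begin{thmB}
In the situation of Theorem A, let $S'$ be the blow-up of $\FF_d$ at $l$ $\KK$-points sufficiently close to the given ones. We allow $S'=S$. Then $S'$ carries a bundle of class $v$ over $\KK$ whose quot scheme consists of $N$ reduced $\KK$-points, each with quotient the ideal sheaf of $n$ distinct $\KK$-points. If $P$ is a polarization with $P.(K_{S'}+F)<0$ and $P$-stable bundles of class $v$ exist, then the bundle may be chosen $P$-stable.
\end{thmB}

Taking $d=0$ and $l\le7$ gives a positive answer to Question \ref{q} on some del Pezzo surface of each degree at most $8$, for the classes $L$ above. We also obtain an arithmetic statement.

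\begin{cor}\label{c:Q}
Suppose the blown-up points are defined over $\QQ$, and fix finitely many primes. Then $V$ may be chosen over $\QQ$ so that the $N$ quotients and all their points are defined over a totally real number field in which these primes split completely.
\end{cor}

In \S\ref{s:det} we reduce Theorem A to the construction of $N$ transverse solutions. The bundle $V$ is built in \S\ref{s:V}. It depends on a small parameter $t$, and in \S\ref{s:limit} we show that at $t=0$ the problem becomes one of interpolation by polynomials in one variable. We solve that problem in \S\ref{s:solve} by a second degeneration. The strategy of degenerating until every solution is visibly real is the one used in \cite{St,So,V}, and our first degeneration resembles the floor decompositions of \cite{BM}. Theorem B is proved in \S\ref{s:deform}.

Our method does not reach $\PP^2$, and it says nothing about the surjectivity of the strange duality map. We comment on the plane in \S\ref{s:end}, where we also disprove the general projection conjecture of \cite[\S4.3]{BGJ}.

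\section{Determinant bundles and an upper bound}\label{s:det}

In this section we work over the algebraic closure of $\KK$.

\subsection{Coordinates}\label{ss:coord}
Choose toric coordinates $(x,y)$ on $\FF_d$, defined over $\KK$, so that $y$ defines the ruling, the distinguished section is $x=\infty$, and the blown-up points lie over finite values $y=\eta_1,\dots,\eta_l$. Let $\Sigma\subset S$ be the strict transform of this section. We write sections of line bundles as polynomials in $x$ and $y$. For $0\le\kappa<\lambda$ set
\[
I_\kappa=\{i: m_i\ge\lambda-\kappa\},\qquad \omega_\kappa=\prod_{i\in I_\kappa}(y-\eta_i),\qquad d_\kappa=d+|I_\kappa| ,
\]
and let $N_\kappa=H+\sum_{i\in I_\kappa}(F-C_i)$. Then
\[
L=\sum_\kappa N_\kappa+\mu F,\qquad h_c=\mu+\sum_{\kappa\ge c}d_\kappa .
\]
The space $H^0(N_\kappa)$ is spanned by $x\omega_\kappa$ and the polynomials in $y$ of degree at most $d_\kappa$. Imposing multiplicity $m_i$ at the blown-up points gives
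\begin{equation}\label{eq:H0L}
H^0(L)=\bigoplus_{c=0}^{\lambda}x^c\,\omega_0\cdots\omega_{c-1}\cdot\{\text{polynomials in $y$ of degree}\le h_c\}.
\end{equation}

\subsection{Sections of $\Theta$}
Recall that $\det G^{[n]}=\Theta$ for every bundle $G$ of rank $r$ and determinant $L$ \cite[\S5]{EGL}. Away from codimension two, $S^{[n]}$ is the quotient by $\mathfrak S_n$ of the blow-up of $S^n$ along the diagonals. Hence $H^0(\Theta)$ is the space of sections of $L^{\boxtimes n}$ that transform by $\operatorname{sgn}^r$ and vanish to order $r$ along the diagonals. The bound below, and its proof by trailing terms, are due to Cavey \cite{C1} in the toric case.

\begin{lem}\label{l:bound}
The line bundle $\Theta$ is globally generated and $h^0(\Theta)\le N$.
\end{lem}

\begin{proof}
Sections of $(n-1)L_0$ separate subschemes of length $n$, so $(n-1)(L_0)_n-\frac B2$ is globally generated. By $(*)$, $\Theta$ is the sum of $r$ copies of this class and a globally generated class.

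Write a non-zero section of $\Theta$ as $f=\sum_{\mathbf c}x_1^{c_1}\cdots x_n^{c_n}f_{\mathbf c}(y_1,\dots,y_n)$. Let $\mathbf c$ be lexicographically minimal with $f_{\mathbf c}\ne0$. By symmetry $c_1\le\dots\le c_n$. Let $\nu_c$ be the number of entries equal to $c$.

Fix $i<j$. Let $g$ be the part of $f$ of total degree $c_i+c_j$ in $x_i,x_j$ and of degree $c_k$ in every other $x_k$. The ideal $(x_i-x_j,y_i-y_j)^r$ is homogeneous for these gradings, so it contains $g$. By minimality and symmetry, $g$ is divisible by $(x_ix_j)^{c_i}$. The quotient still lies in this primary ideal, and it has degree $c_j-c_i$ in $x_i,x_j$. It is therefore divisible by $(y_i-y_j)^{\max(r-c_j+c_i,0)}$, and so is $f_{\mathbf c}$.

Divide $f_{\mathbf c}$ by all these factors and by the factors $\omega_\kappa(y_i)$ from \eqref{eq:H0L}. What remains is symmetric in each group of $\nu_c$ variables, and has degree at most $h_c+r-\sigma_c$ in each variable of that group. The dimension of the space of such polynomials is the summand in \eqref{eq:N}.
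\end{proof}

\subsection{A criterion}
Let $V$ be a bundle of class $v$ with $h^1(V^*)=h^2(V^*)=0$. A \emph{simple solution} is a non-zero $s\in H^0(V^*)$ together with a set $Z=\{z_1,\dots,z_n\}$ of distinct zeros of $s$, such that the equations $s(z_1)=\dots=s(z_n)=0$ on $\PP^{A-1}\times S^n$ have invertible Jacobian there. This makes sense because $A-1+2n=n(r+1)$. The next statement is a form of the argument in \cite{MO,BGJ}.

\begin{prop}\label{p:crit}
Suppose $V$ has $N$ simple solutions $(s_i,Z_i)$ with the $s_i$ pairwise non-proportional. Then $Z_i$ is the zero scheme of $s_i$, and $\Quot\big(V,(1,0,-n)\big)$ consists of the $N$ reduced points $V\to\II_{Z_i}$. The kernels $E_i$ satisfy $H^*(E_i^*\otimes\II_{Z_i})=0$, and the $\theta_{E_i}$ form a basis of $H^0(\Theta)$.
\end{prop}

\begin{proof}
Let $(s,Z)$ be a simple solution and $z\in Z$. Since $ds_z$ is injective, there is a local frame in which $s=(u_1,u_2,0,\dots,0)$ for local coordinates $u_1,u_2$. Thus $V^*/s\cong\mm_z\oplus\OO^{r-1}$ near $z$. Let $G$ be the sheaf obtained from $V^*/s$ by taking the double dual near $Z$ only. Then $G$ has no higher cohomology, and $h^0(G)=A-1+n=nr$.

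The wedge product of $s$ with any $r$ sections of $G$ is a section of $L$ on $S\setminus Z$, hence on $S$. By Laplace expansion, the determinant of the evaluation of $H^0(G)$ at $n$ variable points is therefore a section $\theta_s$ of $L^{\boxtimes n}$. It transforms by $\operatorname{sgn}^r$ and vanishes to order $r$ on the diagonals, so $\theta_s\in H^0(\Theta)$. For a set $Z'$ of $n$ distinct points we have:
\begin{enumerate}[(a)]
\item $\theta_s(Z')=0$ if a section of $V^*$ not proportional to $s$ vanishes on $Z'$;
\item $\theta_s(Z')=0$ if $Z'$ contains a zero of $s$ outside $Z$;
\item $\theta_s(Z)\ne0$.
\end{enumerate}
In cases (a) and (b) every term of the Laplace expansion vanishes, provided that in (a) we use the given section as a basis vector. For (c), a section of $\II_ZG\subset V^*/s$ lifts to some $s'\in H^0(V^*)$, and the local description shows that $s'(z)\in\operatorname{im}ds_z$ for all $z\in Z$. Simplicity forces $s'$ to be a multiple of $s$.

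By (a) and (c) the $\theta_{s_i}$ are independent. By Lemma \ref{l:bound} they form a basis and have no common zero. Suppose $s_i$ had a zero $z'\notin Z_i$. Replacing one point of $Z_i$ by $z'$ would give a common zero, by (a) and (b). So $Z_i$ is the zero scheme of $s_i$. It follows that $G_i=E_i^*$ is locally free and that $\theta_{s_i}=\theta_{E_i}$ is the determinant of $H^0(G_i)\otimes\OO\to G_i^{[n]}$. Now (c) gives $H^*(E_i^*\otimes\II_{Z_i})=0$, so these $N$ points of the quot scheme are isolated and reduced.

Finally, let $V\to Q$ be any quotient of class $(1,0,-n)$. Modulo torsion, $Q$ is the ideal sheaf of a subscheme that either contains a curve or has length at least $n$. This subscheme is the zero scheme of a section $s$ of $V^*$, and it contains some $Z'\in S^{[n]}$. Choose $i$ with $\theta_{E_i}(Z')\neq0$. The image of $s$ in $H^0(G_i)$ vanishes on $Z'$, so it is zero. Hence $s$ is a multiple of $s_i$, and $Q=\II_{Z_i}$.
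\end{proof}

\section{Choosing $V$}\label{s:V}

\subsection{Parameters}
We fix a collection of fibers $\ell_b=\{y=y_b\}$, called \emph{lines}. The $y_b$ are distinct rational numbers different from the $\eta_i$. Each line is assigned a \emph{length} $\kappa(b)\in\{0,\dots,\lambda\}$. There are $d_\kappa$ \emph{short} lines of length $\kappa$ for each $\kappa<\lambda$, and $\mu+r+1$ \emph{long} lines of length $\lambda$. Thus
\begin{equation}\label{eq:lines}
\#\{b:\kappa(b)\ge c\}=h_c+r+1 .
\end{equation}
Since $\mu+r+1\ge A$, we may single out $A$ of the long lines and number them $1,\dots,A$. These are called \emph{active}. All other lines are \emph{passive}.

Put $\tau(b)=\kappa(b)$ for short lines and $\tau(b)=\lambda+r$ for long lines. Our parameters are a scalar $t\neq0$ and scalars $\xi_{bj}$ for $-1\le j\le\tau(b)$. They are free, except that
\[
\xi_{b,\tau(b)}=1\ \text{ for short }b,\qquad \xi_{b,-1}=0\ \text{ for active }b .
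\]
We set $\xi_{bj}=0$ for $j>\tau(b)$.

\subsection{A bundle without cohomology}
For $0\le\kappa<\lambda$ let $\varphi_\kappa=\prod_{\kappa(b)=\kappa}(y-y_b)$. Define $U$ as the cokernel of a map
\[
\bigoplus_{\kappa=0}^{\lambda-1}\OO(-F-N_\kappa)\longrightarrow\OO(-F)^{\lambda+r+1},
\]
with generators $e_0,\dots,e_{\lambda+r}$ and relations
\begin{equation}\label{eq:U}
\varphi_\kappa\, e_{\kappa+r+1}=t^{\kappa+1}x\,\omega_\kappa\, e_\kappa+\sum_{j=-1}^{\kappa-1}t^{\kappa-j}\psi_{\kappa j}\,e_{j+r+1}.
\end{equation}
Here $\psi_{\kappa j}(y)$ is a polynomial of degree less than $d_\kappa$, which we now specify.

Work on the open set $S^\circ$ where $x$ and $y$ are finite, $x\ne0$, and $y\neq\eta_i$ for all $i$. Put $\omega_{-1}=\varphi_{-1}=1$, define $g_j$ by
\begin{equation}\label{eq:R1}
e_{j+r+1}=t^{j+1}x\,\omega_j\,g_j\qquad(-1\le j<\lambda),
\end{equation}
and let $e_{-1}=g_{-1}=e_r/x$. Then \eqref{eq:U} and the definition of $e_{-1}$ become
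\begin{equation}\label{eq:R2}
\varphi_\kappa\,g_\kappa=e_\kappa+\sum_{j=-1}^{\kappa-1}\frac{\psi_{\kappa j}\,\omega_j}{\omega_\kappa}\,g_j\qquad(-1\le\kappa<\lambda).
\end{equation}
These equations involve neither $t$ nor $x$. Near a short line $\ell_b$ of length $\kappa$, they express each $g_j$ with $j<\kappa$ as $e_j/\varphi_j$ plus a combination of $e_{-1},\dots,e_{j-1}$. So there are unique values $\psi_{\kappa j}(y_b)$ for which the right side of \eqref{eq:R2}, rewritten in this way, has coefficients $\xi_{bj}$ at $y=y_b$. We define $\psi_{\kappa j}$ by interpolating these values, inductively on $\kappa$. For every line we write
\[
\xi_b=\sum_{j=-1}^{\tau(b)}\xi_{bj}\,e_j .
\]

\begin{lem}\label{l:U}
For $(t,\xi)$ in a non-empty Zariski open set, the following hold.
\begin{enumerate}[(a)]
\item $U$ is locally free of rank $r+1$, with $c_1(U)=\sum N_\kappa-(r+1)F$ and $H^*(U)=0$.
\item The restriction of $U$ to a general fiber is balanced.
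\item On a long line, $\xi_b$ spans a subbundle of $U|_{\ell_b}$. Its degree is $0$ if $b$ is active and $-1$ if $b$ is passive.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We check that the relations \eqref{eq:U} are independent at every point. As a section of $N_\kappa$, the polynomial $\varphi_\kappa$ vanishes on the lines of length $\kappa$, on $\Sigma$, and on the $C_i$ with $i\notin I_\kappa$. Off these curves, the last generator in relation $\kappa$ is $e_{\kappa+r+1}$. On $\Sigma$ and on those $C_i$, relation $\kappa$ reads $e_\kappa=0$. Since the sets $I_\kappa$ increase with $\kappa$, the relations have distinct last generators everywhere except at points of the short lines with $x$ finite.

Consider such a point of a line $\ell_b$ of length $\kappa$. Modulo the earlier relations, $e_0,\dots,e_{\kappa+r}$ span a free module with basis $e_0,\dots,e_r$, and relation $\kappa$ is a non-zero multiple of $x\xi_b$. At $x=0$ we have $x\xi_b=\xi_{b,-1}e_r$. For $x\ne0$ and $\kappa=0$ we have $\xi_b=e_0+\xi_{b,-1}e_r/x\ne0$. For $x\neq0$ and $\kappa>0$, the two parameters $\xi_{b,-1},\xi_{b0}$ move $\xi_b(x)$ in independent directions, so for general values it has no zero. This proves local freeness. The line bundles $\OO(-F-N_\kappa)$ have no cohomology on any fiber, and $H^*(\OO(-F))=0$, so $H^*(U)=0$.

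(b) The condition is open. When $\xi_{bj}=0$ for all short $b$ and $j<\tau(b)$, the $\psi_{\kappa j}$ vanish. On a general fiber, $U$ then splits according to the residue of $j$ modulo $r+1$, into line bundles whose degrees differ by at most one.

(c) Varying $\xi_{b0}$ and $\xi_{b1}$ shows as in (a) that $\xi_b$ has no zero with $x$ finite. It has no zero on $\Sigma$ if $\xi_{b,\lambda+r}\ne0$. Its only possible pole is the simple pole of $\xi_{b,-1}e_r/x$.
\end{proof}

\subsection{Modification along the long lines}
For parameters as in the lemma, let $V^*$ be the sheaf of rational sections of $U$ that have at most simple poles along the long lines, with residues in the subbundles of (c), and no other poles. This elementary modification is locally free, and there is an exact sequence
\[
0\to U\to V^*\to\bigoplus_{b\text{ active}}\OO_{\ell_b}\ \oplus\bigoplus_{b\text{ long, passive}}\OO_{\ell_b}(-1)\to0 .
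\]
Thus $V$ has class $v$, the higher cohomology of $V^*$ vanishes, and the sections $\xi_b/(y-y_b)$ for $1\le b\le A$ form a basis of $H^0(V^*)$.

From now on we take all the free parameters $\xi_{bj}$ to be non-zero. For $1\le k\le\lambda+r$ put
\[
R_{bk}=\xi_{bk}/\xi_{b,k-1}\ \text{ if }k\le\tau(b),\qquad R_{bk}=0\ \text{ otherwise.}
\]
The $R_{bk}$ with $k\le\tau(b)$ can be prescribed independently. After multiplication by $\prod_{b=1}^A(y-y_b)$, a section of $V^*$ takes the form $\sum_{j=0}^{\lambda+r}s_j(y)e_j$. This identifies $H^0(V^*)$ with the space of tuples $s=(s_0,\dots,s_{\lambda+r})$ of polynomials of degree less than $A$ that satisfy
\[
s_k(y_b)=R_{bk}\,s_{k-1}(y_b) \tag{$k,b$}
\]
for all $1\le k\le \lambda+r$ and all active $b$. This space does not depend on $t$. We will also consider the equations $(k,b)$ for passive $b$.

\section{Zeros in the limit}\label{s:limit}

For $0\le a\le\lambda$ let $J_a=\{a,\dots,a+r-1\}$. We will see that when $x$ has size $t^{-a}$, the vanishing of $s$ is governed by the polynomials $s_j$ with $j\in J_a$.

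\begin{defn}\label{d:limit}
Let $s$ be a tuple as above.
\begin{enumerate}[(a)]
\item A \emph{free zero} of $s$ is a pair $(a,Y)$, with $a\ge1$ and $Y$ different from all $y_b$ and $\eta_i$, such that $s_j(Y)=0$ for $j\in J_a$ and $s_{a-1}(Y)s_{a+r}(Y)\ne0$.
\item An \emph{anchored zero} of $s$ is a pair $(a,b)$, with $b$ passive and $a\le\kappa(b)$, such that $s_a(y_b)\ne0$, the equation $(k,b)$ holds for $a<k<a+r$, and it fails for $k=a+r$ and, if $a\geq 1$, for $k=a$.
\end{enumerate}
A \emph{limit solution} is a tuple $s$ with $n$ distinct zeros of these kinds, subject to the following condition. Regard $s$ and the values $Y$ as unknowns, and linearize the equations required in (a) and (b). Then the only solutions are the rescalings of $s$.
\end{defn}

\begin{prop}\label{p:lift}
Suppose the parameters $\xi$ and a limit solution $s$ are defined over $\KK$. Then for all $\KK$-parameters $(t,\xi')$ close enough to $(0,\xi)$ and satisfying Lemma \ref{l:U}, the bundle $V$ has a simple solution whose section is close to $s$. The section and each of the $n$ points are defined over $\KK$.
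\end{prop}

\begin{proof}
On $S^\circ$, the sheaf $V^*$ is generated by $e_{-1},\dots,e_{\lambda+r}$, by $g_{-1},\dots,g_{\lambda-1}$, and by an element $f_b$ for each long line. The relations are \eqref{eq:R1}, \eqref{eq:R2}, and $(y-y_b)f_b=\xi_b$. There are $r+1$ more generators than relations.

Fix $a$ and substitute $x=t^{-a}X$. For $j<a-1$, multiply \eqref{eq:R1} by $t^{a-1-j}$. The relations are now polynomial in $t$, so they define a module $\mathcal V_a$ over the space with coordinates $(t,\xi,X,y)$, including the locus $t=0$. On that locus \eqref{eq:R1} gives
\[
g_j=0\ \ (j<a-1),\qquad e_{a+r}=X\omega_{a-1}g_{a-1},\qquad e_j=0\ \ (j>a+r).
\]
Then \eqref{eq:R2} gives $e_j=0$ for $j<a-1$, and $\varphi_{a-1}g_{a-1}=e_{a-1}$. Where $\varphi_{a-1}\neq0$ we replace the coordinate $X$ by $u=X\omega_{a-1}/\varphi_{a-1}$, so that $e_{a+r}=u\,e_{a-1}$.

Away from the lines, $\mathcal V_a|_{t=0}$ is therefore generated by $e_{a-1},\dots,e_{a+r-1}$. Our section is
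\begin{equation}\label{eq:free}
(s_{a-1}+u\,s_{a+r})\,e_{a-1}+\sum_{j\in J_a}s_je_j ,
\end{equation}
with the convention $s_{-1}=0$.

Near a passive line with $\kappa(b)\ge a$ we need one more generator $f$, which satisfies $(y-y_b)f=\xi_b$. For a long line, $f=f_b$. For a short line, $f$ is a unit multiple of $g_{\kappa(b)}$ plus a combination of the $e_j$, by our choice of the $\psi_{\kappa j}$. Since $\xi_{ba}\ne0$, we can eliminate $e_a$. With $w=s_a/\xi_{ba}$, the section becomes
\begin{equation}\label{eq:anch}
\begin{split}
(y-y_b)\,w\,f&+\sum_{a<j<a+r}(s_j-w\xi_{bj})\,e_j\\
&+\big[(s_{a-1}-w\xi_{b,a-1})+u\,(s_{a+r}-w\xi_{b,a+r})\big]e_{a-1}.
\end{split}
\end{equation}
In both cases $r+1$ generators suffice. So the relation matrix has full rank, and these generators form a frame of $\mathcal V_a$ in a neighborhood, including for $t\neq 0$.

At a free zero, \eqref{eq:free} vanishes for $y=Y$ and a unique $u\in\KK^*$. At an anchored zero, \eqref{eq:anch} vanishes for $y=y_b$ and a unique $u\in\KK^*$. Using the appropriate module $\mathcal V_a$ for each of the $n$ zeros, we obtain $n(r+1)$ equations in $n(r+1)$ unknowns, with a $\KK$-solution at $t=0$.

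Consider a vector in the kernel of the Jacobian. At an anchored zero, the coefficient of $f$ gives $\dot y=0$, because $w(y_b)\ne0$. The coefficients of the $e_j$ with $j\in J_a$ then give the linearized equations of Definition \ref{d:limit}. Hence $\dot s$ is a multiple of $s$ and every $\dot Y$ vanishes. Finally, the coefficients of $e_{a-1}$ give $\dot u=0$. So the Jacobian is invertible, and the implicit function theorem over $\KK$ applies. For small $t\ne0$ the resulting points $(t^{-a}X,y)$ are distinct, since any two of them differ either in $a$ or in the limiting value of $y$.
\end{proof}

\section{Solving the interpolation problem}\label{s:solve}

\subsection{Labels}
Write $\langle m\rangle=\min(\max(m,0),r-1)$. Given non-negative integers with $\nu_0+\dots+\nu_\lambda=n$, define the \emph{pivots}
\[
\pi_k=1+\sum_c\nu_c\,\langle k-1-c\rangle .
\]
They are indices of active lines. We have $\pi_0=\pi_1=1$ and $\pi_{\lambda+r}=\pi_{\lambda+r+1}=A$, and
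\begin{equation}\label{eq:step}
\pi_{j+1}-\pi_j=\sum_{j-r<c<j}\nu_c\ \ge 0 .
\end{equation}

\begin{defn}
A \emph{label} is a set $\Lambda$ of $n$ pairs $(c,b)$, where $b$ is a line and $0\le c\le\kappa(b)$, with the following property. Form the pivots from the numbers $\nu_c=\#\{b:(c,b)\in\Lambda\}$. Then no pair $(c,b)\in\Lambda$ has $b$ active and $\pi_c\le b\le\pi_{c+r+1}$.
\end{defn}

\begin{lem}\label{l:count}
There are exactly $N$ labels.
\end{lem}

\begin{proof}
The difference $\langle c+r-c'\rangle-\langle c-1-c'\rangle$ equals $r-1$ if $c'=c$, and $\max(r-|c-c'|,0)$ otherwise. So the interval $[\pi_c,\pi_{c+r+1}]$ has $1+\sigma_c-\nu_c$ elements. By \eqref{eq:lines}, for each $c$ we are choosing $\nu_c$ lines out of $h_c+r-\sigma_c+\nu_c$.
\end{proof}

Fix a label $\Lambda$. We sort its elements into three types.
\begin{itemize}
\item If $b$ is active, then $(c,b)$ is \emph{low} if $b<\pi_c$ and \emph{high} if $b>\pi_{c+r+1}$.
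\item If $b$ is passive, we proceed in order of increasing $c$. The pair $(c,b)$ is \emph{low} if there is an anchor $(c',b)$ with $c-r<c'<c$. Otherwise it is an \emph{anchor}.
\end{itemize}
Low elements have $c\ge1$, and high elements have $c<\lambda$. The values of $c$ for two anchors on the same line differ by at least $r$. The \emph{level} of an element is $c+1$ if it is high, and $c$ otherwise. Each anchor will give an anchored zero. Each of the other elements will give a free zero $(a,Y)$, with $a$ its level and $Y$ close to $y_b$.

\begin{lem}\label{l:recover}
A label is determined by the multiset of pairs (level, line) of its elements.
\end{lem}

\begin{proof}
Suppose $\Lambda$ and $\Lambda'$ give the same multiset, with levels $a_1,\dots,a_n$. Their pivots satisfy
\[
\pi_a\le 1+\sum_i\langle a-a_i\rangle\le 1+\sum_i\langle a+r-1-a_i\rangle\le\pi'_{a+r}.
\]
An element of level $a$ on an active line $b$ that is low in $\Lambda$ and high in $\Lambda'$ would have $\pi'_{a+r}<b<\pi_a$, which is impossible. By symmetry the two labels have the same high elements, and so they are equal.
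\end{proof}

\subsection{The solution attached to a label}
Define sets of lines
\begin{align*}
\mathrm{Lo}_k&=\{b\text{ active}: b<\pi_k\}\cup\{b: \text{there is an anchor $(c,b)$ with }k-r<c<k\},\\
\mathrm{Hi}_k&=\{b\text{ active}: b>\pi_k\}.
\end{align*}
The equations we must solve are the $(k,b)$ with $1\le k\le\lambda+r$ and $b\in\mathrm{Lo}_k\cup\{\pi_k\}\cup\mathrm{Hi}_k$. We call these \emph{imposed}.

For each imposed equation with $b\neq\pi_k$, introduce a small unknown $z_{kb}$. We distribute the numbers $y_b+z_{kb}$ as the roots of monic polynomials $p_1,\dots,p_\lambda$ and $q_0,\dots,q_{\lambda+r}$:
\begin{itemize}
\item If $b\in\mathrm{Lo}_k$, the root goes to $p_k$ when $(k,b)\in\Lambda$, and to $q_k$ otherwise.
\item If $b\in\mathrm{Hi}_k$, the root goes to $p_{k-r}$ when $(k-r-1,b)\in\Lambda$, and to $q_{k-1}$ otherwise.
\end{itemize}
Thus the roots of $p_a$ correspond to the low and high elements of level $a$. Set $p_a=1$ for all other $a$. With further unknowns $\gamma_1,\dots,\gamma_{\lambda+r}$ and with $\gamma_0=1$, put
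\begin{equation}\label{eq:ansatz}
s_j=\gamma_j\,q_j\prod_{j-r<a\le j}p_a .
\end{equation}
By construction, $p_a$ divides $s_j$ for all $j\in J_a$.

\begin{lem}\label{l:deg}
The monic polynomial $s_j/\gamma_j$ has degree $A-1$.
\end{lem}

\begin{proof}
Let $\alpha_c,\beta_c,\epsilon_c$ be the numbers of low elements, high elements, and anchors with first entry $c$. Then $\deg p_a=\alpha_a+\beta_{a-1}$ and
\[
\deg q_j=\Big(\pi_j-1+\sum_{j-r<c<j}\epsilon_c-\alpha_j\Big)+\big(A-\pi_{j+1}-\beta_{j-r}\big).
\]
The total degree is $A-1+\pi_j-\pi_{j+1}+\sum_{j-r<c<j}(\alpha_c+\beta_c+\epsilon_c)$. This equals $A-1$ by \eqref{eq:step}.
\end{proof}

For $\varepsilon>0$, let $\Omega_\varepsilon$ be the non-empty open set of $\KK$-parameters $\xi$ such that
\[
|R_{bk}|<\varepsilon\,|R_{b'k}|
\]
for all $k$, whenever $b'$ is active and $b$ is either passive or smaller than $b'$. This set does not depend on $\Lambda$.

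\begin{prop}\label{p:solve}
For small $\varepsilon$ and for $\xi$ in a dense open subset of $\Omega_\varepsilon$, there is a limit solution over $\KK$ of the form \eqref{eq:ansatz} for each label. Different labels give non-proportional tuples $s$.
\end{prop}

\begin{proof}
\emph{Existence.} Put $P_k=q_kp_k$ and $Q_k=q_{k-1}p_{k-r}$. After removing the common factor $\prod_{k-r<a<k}p_a$ of $s_k$ and $s_{k-1}$, the imposed equations become
\begin{equation}\label{eq:red}
\gamma_kP_k(y_b)=R_{bk}\,\gamma_{k-1}Q_k(y_b).
\end{equation}
The polynomial $P_k$ has the root $y_b+z_{kb}$ for every $b\in\mathrm{Lo}_k$. Its other roots come from sets $\mathrm{Hi}_{k'}$ with $k'>k$. Likewise $Q_k$ has the root $y_b+z_{kb}$ for every $b\in\mathrm{Hi}_k$, and its other roots come from sets $\mathrm{Lo}_{k'}$ with $k'<k$.

The pivots are non-decreasing. So, up to factors that are invertible near $z=0$, the values of $P_k$ and $Q_k$ are as follows:
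\[
\begin{array}{c|c|c}
 & P_k(y_b) & Q_k(y_b)\\ \hline
b\in\mathrm{Lo}_k & z_{kb} & \text{a monomial in the $z_{k'b}$, $k'<k$}\\
b=\pi_k & 1 & 1\\
b\in\mathrm{Hi}_k & \text{a monomial in the $z_{k'b}$, $k'>k$} & z_{kb}
\end{array}
\]
The monomials may equal $1$. The equation with $b=\pi_k$ determines $\gamma_k/\gamma_{k-1}$, which is non-zero. Substituting it into the others gives
\[
z_{kb}=\delta_{kb}\,\Phi_{kb}(z),\qquad
\delta_{kb}=\begin{cases}R_{bk}/R_{\pi_kk}& b\in\mathrm{Lo}_k,\\ R_{\pi_kk}/R_{bk}& b\in\mathrm{Hi}_k .\end{cases}
\]
Here $\Phi_{kb}$ is the monomial in the table times a unit, and it does not depend on $\xi$. On $\Omega_\varepsilon$ we have $|\delta_{kb}|<\varepsilon$. So for small $\varepsilon$ there is a unique small solution $z$. It is defined over $\KK$, it depends analytically on $\xi$, and the Jacobian of \eqref{eq:red} with respect to $(\gamma,z)$ is invertible there.

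\emph{Genericity.} If $R_{bk}=0$ then $z_{kb}=0$. Conversely, $z_{kb}\ne0$ whenever $R_{bk}\neq0$. This follows from the table, by ascending induction on $k$ for the sets $\mathrm{Lo}_k$ and by descending induction for the sets $\mathrm{Hi}_k$. The case $R_{bk}=0$ requires $k>\kappa(b)$, so the root $y_b$ then belongs to $q_k$. Hence no $p_a$ vanishes at any $y_b$, and
\begin{equation}\label{eq:nonzero}
s_k(y_b)\ne0\quad\text{unless $(k,b)$ is imposed and $R_{bk}=0$.}
\end{equation}

Consider the map that sends the non-zero $R_{bk}$ of the imposed equations to $\gamma$ and the non-zero $z_{kb}$. Its source and target have the same dimension, and \eqref{eq:red} provides an analytic left inverse. So the map is open. It follows that, on a dense open subset of $\Omega_\varepsilon$,
\begin{enumerate}[(i)]
\item the roots $y_b+z_{kb}$ with $R_{bk}\ne0$ are pairwise distinct.
\end{enumerate}
If $(k,b)$ is not imposed, then $R_{bk}$ is either zero or a parameter on which $s$ does not depend. By \eqref{eq:nonzero}, we may therefore also assume that
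\begin{enumerate}[(i)]
\setcounter{enumi}{1}
\item every equation $(k,b)$ that is not imposed fails.
\end{enumerate}
By (i), each root $Y$ of $p_a$ gives a free zero $(a,Y)$. For an anchor $(a,b)$, the equations $(a,b)$ and $(a+r,b)$ are not imposed, so by (ii) and \eqref{eq:nonzero} it is an anchored zero. This gives $n$ distinct zeros.

\emph{Transversality.} By Lemma \ref{l:deg} and (i), each $s_j$ has degree $A-1$ and simple roots. So a first order variation of $s_j$ is a variation of its leading coefficient and of its roots. The linearized equations of a free zero $(a,Y)$ say that the root $Y$ moves at the same speed in all $s_j$ with $j\in J_a$. After rescaling to keep $\gamma_0=1$, the variation thus comes from a variation of $(\gamma,z)$. The common factors we removed are non-zero at every $y_b$, so this variation satisfies the linearization of \eqref{eq:red}, and it vanishes. Hence $s$ is a limit solution.

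\emph{Distinctness.} By (ii), the tuple $s$ determines which equations are imposed. On a passive line these form runs of $r-1$ consecutive values of $k$, separated by gaps, one run for each anchor. So $s$ determines the anchors. Also, by \eqref{eq:nonzero}, no $y_b$ is a root of $r$ consecutive $s_j$. Together with (i), this shows that $p_a=\gcd(s_j:j\in J_a)$. Each root of $p_a$ is close to a unique $y_b$. Thus $s$, up to scale, determines the level and line of every element of $\Lambda$, and Lemma \ref{l:recover} applies.
\end{proof}

\begin{proof}[Proof of Theorem A]
Choose $\xi$ as in Proposition \ref{p:solve}. By Lemma \ref{l:count} there are $N$ limit solutions with pairwise non-proportional tuples. Every neighborhood of $(0,\xi)$ in the space of $\KK$-parameters is Zariski dense, so it contains parameters satisfying Lemma \ref{l:U}. Proposition \ref{p:lift} then gives $N$ simple solutions over $\KK$, whose sections are still non-proportional. Proposition \ref{p:crit} completes the proof.
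\end{proof}

\section{Deforming the quotients}\label{s:deform}

\begin{lem}\label{l:open}
Let $(S_\tau,V_\tau)$ be a family of surfaces and bundles over a smooth $\KK$-variety $T$. Suppose that its member at $\tau_0\in T(\KK)$ is the pair $(S,V)$ just constructed. Then for all $\tau\in T(\KK)$ near $\tau_0$, the quot scheme of $V_\tau$ consists of $N$ reduced $\KK$-points, each with quotient the ideal sheaf of $n$ distinct $\KK$-points.
\end{lem}

\begin{proof}
The relative quot scheme is proper over $T$. It is \'etale at every point over $\tau_0$, because $\Hom(E_i,\II_{Z_i})=\Ext^1(E_i,\II_{Z_i})=0$. So it is finite \'etale near $\tau_0$. Being the ideal sheaf of $n$ distinct points is an open condition on the quotient, and the universal set of points is then finite \'etale as well. By the implicit function theorem, a finite \'etale cover that splits over $\tau_0$ splits over all nearby $\KK$-points.
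\end{proof}

\begin{proof}[Proof of Theorem B]
By Lemma \ref{l:U}(b), $V$ is balanced on a general fiber. Since $K_S.F=-2$, there are no non-zero maps from $V$ to $V(K_S)$ or to $V(K_S+F)$. By Serre duality,
\[
\Ext^2(V,V)=\Ext^2(V,V(-F))=0 .
\]
By the first vanishing, the stack of pairs $(S',V')$ is smooth at $(S,V)$ over the space of positions of the blown-up points. Presenting a twist of $V$ as a quotient of a trivial bundle gives a smooth chart $T$ of this stack with a $\KK$-point $\tau_0$ over $(S,V)$. Smooth maps are open on $\KK$-points, so Lemma \ref{l:open} gives the first assertion.

The second vanishing says that $V$ is prioritary, and so are the nearby bundles. By Walter's theorem \cite{W}, the stack of prioritary sheaves with fixed invariants on a birationally ruled surface is smooth and irreducible, and it contains all $P$-stable sheaves with those invariants when $P.(K_{S'}+F)<0$. If stable bundles exist, they are therefore dense in the fiber of $T$ over $S'$ near the point under consideration. A neighborhood of a $\KK$-point of a smooth variety is Zariski dense in its component, so it contains stable bundles.
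\end{proof}

\begin{proof}[Proof of Corollary \ref{c:Q}]
Over $\RR$, and over each of the given fields $\QQ_p$, we have found a non-empty open set of parameters $(t,\xi)$ for which Theorem A holds. By weak approximation there is a rational parameter in all these sets. The quotients and their points then form a finite \'etale $\QQ$-scheme that splits over each of these completions. Its splitting field is the required number field.
\end{proof}

\section{Concluding Remarks}\label{s:end}

The plane corresponds to $d=1$, $l=0$, and $\mu=0$. Our construction needs $A$ long lines to carry the pivots, and in this case there are only $r+1$ of them. So Question \ref{q} remains open on $\PP^2$. It also remains open on del Pezzo surfaces for the classes $L$ that Theorem B does not reach.

In \cite[\S4.3]{BGJ} it is conjectured that if $G$ is a very ample vector bundle on a surface, then a general projection of its projectivization to $\PP^m$ is \emph{admissible}. Singularity types there are isomorphism classes of local algebras, and admissibility implies that each type occurs in its expected codimension. We have not needed this conjecture, and as stated it is false. The reason is the appearance of moduli, familiar from Mather's work on the nice dimensions \cite{Ma}.

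\begin{prop}
Embed $\PP^2\times\PP^{15}$, the projectivization of $\OO_{\PP^2}(4)^{16}$, by $\OO(4,1)$. A general projection to $\PP^{18}$ is not admissible.
\end{prop}

\begin{proof}
Let $\mm=(x,y)\subset\CC[[x,y]]$, and let $J=(\mm/\mm^5)^3$ be the space of $4$-jets of germs $(\CC^2,0)\to(\CC^3,0)$. Let $W\subset J$ consist of the triples that generate an ideal of the form $\Pi+\mm^4$, where $\Pi$ is a pencil of cubic forms. For general $\Pi$ this ideal is generated by two cubics and a quartic, which give a point $f\in W$. These ideals have codimension $7$ in $\mm$, and $\Pi$ moves in a $4$-dimensional Grassmannian. So $W$ is smooth of codimension $21-4=17$. Coordinate changes act on $\Pi$ through the $3$-dimensional group $\mathrm{PGL}_2$, so every contact class in $W$ has codimension at least $18$ in $J$.

The derivatives $f_x$ and $f_y$ have independent quadratic parts, so they are independent modulo $T_fW\subset(\mm^3/\mm^5)^3$. Complete them to a basis of $J/T_fW$ by triples $v_1,\dots,v_{15}$ of polynomials of degree at most $4$, and put $f_u=f+\sum u_iv_i$. The map
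\[
(x,y,u)\mapsto\big(f_u(x,y),u\big)
\]
is a linear projection of $\PP^2\times\PP^{15}$, written in affine charts. The $4$-jet of $f_u-f_u(x,y)$ at $(x,y)$ defines a map $\CC^{17}\to J$ that meets $W$ transversally at the origin.

Any nearby projection has the same form near the origin, with a nearby holomorphic family in place of $f_u$, once we use its last $15$ components as the coordinates $u$. The transversal intersection persists. So all projections in a non-empty Euclidean open set, which includes general ones, have a point with local algebra $\CC[[x,y]]/(\Pi+\mm^4)$ for some $\Pi$. The codimension of a contact class is unchanged by unfolding. Hence this singularity type has expected codimension at least $18$ in a source of dimension $17$.
\end{proof}

\end{document}
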